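\documentclass[11pt,letterpaper]{article}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remarks}[theo]{Remarks}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Maximums on Trees: Necessary and Sufficient\\ Conditions for a Power Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the minimal solution of the branching recursion
$$R\stackrel{\mathcal{D}}{=}\left(\bigvee_{i=1}^NC_iR_i \right)\vee Q$$
with nonnegative, nonarithmetic weights. We give necessary and sufficient conditions for $P(R>t)\sim Ht^{-\alpha}$ with $0<H<\infty$, without any prior moment assumption. When $Q$ is light enough, they consist of Cram\'er's equation $E[W]=1$ for $W=\sum_i C_i^\alpha$, a finite nonnegative drift of the associated random walk, and one integral test. The test is $E[W\log^+W]<\infty$ for positive drift and $E[W(\log^+W)^2]<\infty$ for zero drift and finite variance, and it remains explicit for infinite variance. We also find the exact moment of $Q$ that is needed, and a further regime in which a heavy $Q$ compensates for the failure of the test. Two applications to the linear recursion are included.
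\end{abstract}

\section{Introduction}

This paper concerns the distributional equation
\begin{equation} \label{eq:Max}
R \stackrel{\mathcal{D}}{=} \left(\bigvee_{i=1}^N C_i R_i \right) \vee Q.
\end{equation}
Here $N\in\mathbb{N}\cup\{\infty\}$, the weights $C_i$ are nonnegative, $Q$ is real with $P(Q>0)>0$, and the $R_i$ are independent copies of $R$ that are also independent of $(Q,N,C_1,C_2,\dots)$. On the logarithmic scale \eqref{eq:Max} is the high-order Lindley equation, and for $Q\equiv1$ its minimal solution corresponds to the all-time maximum of a branching random walk; see \cite{Biggins_98}. We ask when the minimal solution satisfies the branching form of the Cram\'er--Lundberg approximation,
\begin{equation} \label{eq:Power}
P(R>t)\sim Ht^{-\alpha},\quad t\to\infty,\qquad\text{for some } 0<H<\infty.
\end{equation}

Put $W=\sum_{i=1}^N C_i^\alpha$ and $\mu=\alpha E[\sum_{i=1}^N C_i^\alpha\log C_i]$. Jelenkovi\'c and Olvera-Cravioto \cite[Theorem 3.4]{JO_15}, extending Goldie's theorem \cite{Goldie_91}, proved \eqref{eq:Power} for nonarithmetic weights when $E[W]=1$, $0<\mu<\infty$, $E[(Q^+)^\alpha]<\infty$ and
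\begin{equation} \label{eq:Old}
E\left[\left(\sum_{i=1}^N C_i^{\alpha/r}\right)^{r}\right]<\infty,
\end{equation}
where $r=\alpha$ if $\alpha>1$, and $r$ is some number in $(1,2)$ otherwise. Basrak, Conroy, Olvera-Cravioto and Palmowski \cite{BCOP} later obtained the limit of $t^\alpha P(R>t)$ by a change of measure, under hypotheses that include an $L\log L$ condition, but they rely on \eqref{eq:Old} for its positivity. In the boundary case $\mu=0$, Ma\'slanka \cite{Maslanka} proved \eqref{eq:Power} under additional power moments. Madaule \cite{Madaule} proved it for $Q\equiv1$ under finite variance and logarithmic moment conditions, the main one being $E[W(\log^+W)^2]<\infty$. For subcritical branching random walks with independent displacements, the role of an $L\log L$ condition on the offspring law is known; see \cite{Hou_Zhang} and the references there.

Our main result, Theorem \ref{T.Main}, replaces these sufficient conditions by a characterization. Suppose that the weights are nonarithmetic and, for the moment, that $E[(Q^+)^\alpha\log^+Q]<\infty$. Then \eqref{eq:Power} holds \emph{if and only if}
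\begin{equation} \label{eq:IntroTest}
E[W]=1,\qquad 0\le\mu<\infty\qquad\text{and}\qquad E\left[W\log^+W\;\ell(\log^+W)\right]<\infty,
\end{equation}
where $\ell$ is the explicit function in \eqref{eq:ell}. This function is bounded if $\mu>0$, and it grows linearly in the boundary case with finite variance. Thus, in the setting of \cite{JO_15}, the exact replacement for \eqref{eq:Old} is $E[W\log^+W]<\infty$. In the boundary case, Madaule's condition $E[W(\log^+W)^2]<\infty$ turns out to be necessary, and infinite variance is covered with no regularity assumption on the tails.

The theorem also removes the assumption on $Q$. Under \eqref{eq:IntroTest}, the power law holds exactly when $E[(Q^+)^\alpha\ell(\log^+Q)]<\infty$. If $E[W]=1$ but \eqref{eq:IntroTest} fails, then \eqref{eq:Power} is still possible, because a heavy $Q$ can make up for the loss caused by large families. We characterize this regime through a linear functional of a single random walk. For $0<\mu<\infty$, Theorem \ref{T.Drift} reduces all cases to one condition on the marginal laws of $Q$ and $W$.

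The proof starts from the Poisson equation for the rescaled tail, stopped at a ladder epoch. This device goes back to Durrett and Liggett \cite{DL} and was applied to \eqref{eq:Max} in \cite{Maslanka}. In that work and in \cite{JO_15}, moment assumptions are used to make the nonlinear term integrable. We use instead that this term has a sign, so that its integrability follows from the boundedness of the rescaled tail. To decide whether $H>0$ we read the nonlinear term as a killing rate, in the spirit of the Feynman--Kac arguments in \cite{Neuman_Zheng}. When \eqref{eq:IntroTest} fails, we show that this rate can be replaced by one that does not involve the unknown law of $R$.

We then turn to the linear equation
\begin{equation} \label{eq:Linear}
R_L\stackrel{\mathcal{D}}{=}\sum_{i=1}^N C_iR_{L,i}+Q.
\end{equation}
For nonnegative data and $\alpha<1$ the characterization carries over, including the critical case of Buraczewski and Kolesko \cite{BK}. For real weights, the tail constant of \cite{JO_12} was shown to be positive under extra moments in \cite{ADM}, for constant $N$ and i.i.d.\ weights in \cite{BDZ}, and for $Q$ not determined by the weights in \cite{JO_15}. We show that it is positive whenever $R_L$ is not constant.

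Section \ref{S.Model} sets up the tree and its random walk. The maximum recursion is treated in Section \ref{S.Max}, and the linear one in Section \ref{S.Linear}.

\section{Model description} \label{S.Model}

Set $C_i=0$ for $i>N$. To each finite sequence ${\bf i}$ of positive integers, including the root $\emptyset$, attach an independent copy $(Q_{\bf i},N_{\bf i},C_{({\bf i},1)},C_{({\bf i},2)},\dots)$ of $(Q,N,C_1,C_2,\dots)$. Let $\mathcal{T}$ be the tree in which ${\bf i}$ has the children $({\bf i},j)$, $j\le N_{\bf i}$, and let $\Pi_\emptyset=1$ and $\Pi_{({\bf i},j)}=\Pi_{\bf i}C_{({\bf i},j)}$. The minimal, or endogenous, solution of \eqref{eq:Max} is
$$R=\bigvee_{{\bf i}\in\mathcal{T}}\Pi_{\bf i}Q_{\bf i}.$$
We do not assume that it is finite. We write $\log^+x=\log(x\vee1)$, and $\asymp$ means that a ratio lies between two positive constants.

Fix $\alpha>0$ and define $W=\sum_iC_i^\alpha$, $\rho=E[W]$ and, for real $x$,
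$$f(x)=e^xP\left((R^+)^\alpha>e^x\right),\qquad q(x)=e^xP\left((Q^+)^\alpha>e^x\right),\qquad \kappa(x)=E\left[W1(W>e^x)\right].$$
Then \eqref{eq:Power} says that $f(x)\to H$. Note that $q(x)\le f(x)\le e^x$, and that $e^{-x}f(x)$ and $e^{-x}q(x)$ are nonincreasing.

When $\rho=1$, the formula
$$E[g(X,Y)]=E\left[\sum_{i:\,C_i>0}C_i^\alpha\, g(\log C_i^\alpha,\log W)\right]$$
defines a pair of real random variables with $X\le Y$ and $P(Y>x)=\kappa(x)$. Let $(X_n,Y_n)$, $n\ge1$, be independent copies of it, and let $S_n=X_1+\dots+X_n$, $S_0=0$. The weights are called \emph{nonarithmetic} if $X$ is not concentrated on $d\mathbb{Z}$ for any $d>0$. This is implied by the corresponding hypothesis of \cite{JO_15}.

If $X$ is integrable, $\mu=E[X]\ge0$ and $P(X=0)<1$, put
\begin{equation} \label{eq:ell}
A(x)=E\left[X^-(X^-\wedge x)\right],\qquad \ell(x)=\frac{x}{\mu x+A(x)},\qquad x\ge1,
\end{equation}
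and $\ell(x)=\ell(1)$ for $0\le x<1$. Then $\ell(x)$ is nondecreasing and $\ell(x)/x$ is nonincreasing. Our two conditions are
\begin{itemize}
\item[(W)] $\rho=1$, $\;E[|X|]<\infty$, $\;\mu\ge0$, $\;P(X=0)<1$, and $E[W\log^+W\;\ell(\log^+W)]<\infty$;
\item[(Q)] $E[(Q^+)^\alpha\,\ell(\log^+Q)]<\infty$.
\end{itemize}

Finally, we need a killed version of the walk $x-S_n$. For $\rho=1$, $x\ge0$ and $g\geq 0$, let
$$\zeta_x=\inf\{n\ge1:S_{n-1}+Y_n>x\},\qquad Gg(x)=E\left[\sum_{0\le n<\zeta_x}g(x-S_n)\right].$$
Since $X\le Y$, we have $x-S_n\ge0$ for $n<\zeta_x$. By the Markov property,
\begin{equation} \label{eq:G}
G=\sum_{n=0}^\infty K^n,\quad\text{where } Kg(x)=E[g(x-X)1(Y\le x)],\qquad\text{and}\qquad G\kappa(x)=P(\zeta_x<\infty).
\end{equation}

\section{The maximum recursion} \label{S.Max}

We begin with four lemmas about the random walk, in which $\rho=1$ and $P(X=0)<1$. Let $\tau_x=\inf\{n:S_n>x\}$, $\tau=\tau_0$ and $m=E[S_\tau1(\tau<\infty)]$. Let $\tau^-=\inf\{n\ge1:S_n\le0\}$ and $D=-S_{\tau^-}$, with $D=\infty$ if $\tau^-=\infty$. By duality \cite[Chapter XII]{Feller},
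$$U(dz)=E\left[\sum_{0\le n<\tau^-}1(S_n\in dz)\right]\qquad\text{and}\qquad V(dy)=E\left[\sum_{0\le n<\tau}1(-S_n\in dy)\right]$$
are the renewal measures of $S_\tau$ and of $D$, respectively. Every interval of length one has $U$-measure at most $u=U([0,1])<\infty$. The function $h(x)=V([0,x])$ is finite, nondecreasing, subadditive and at least one, so that $h(x)\le h(1)(1+x)$. Conditioning on the position before the last step gives
\begin{equation} \label{eq:Ladder}
m=\int_0^\infty h(x)P(X>x)\,dx,\qquad P(y<D<\infty)=E\left[U([0,X^--y))\right],\quad y\ge0.
\end{equation}
Wald's identity for the variables $D\wedge x$ gives Erickson's bounds \cite{Erickson},
\begin{equation} \label{eq:Erickson}
x\le h(x)E[D\wedge x]\le 2x,\qquad x>0.
\end{equation}
Integrals written without limits are over $[0,\infty)$.

\begin{lemma} \label{L.Ladder}
Condition {\rm (W)} holds if and only if $\tau<\infty$ a.s.\ and $\int\kappa h<\infty$. In that case $m<\infty$ and $h\asymp\ell$.
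\end{lemma}

\begin{proof}
If $\tau<\infty$ a.s.\ and $\int\kappa h<\infty$, then $E[X^+]\le m\le\int\kappa h<\infty$ by \eqref{eq:Ladder}, and the strong law forces $E[|X|]<\infty$ and $\mu\ge0$. So in both directions we may assume that $X$ is integrable with $\mu\ge0$, and then $\tau<\infty$ a.s. Since $y\ell(y)/2\le\int_0^y\ell\le y\ell(y)$, the moment condition in (W) is equivalent to $\int\kappa\ell<\infty$.

If $\mu>0$, then $h(\infty)=E[\tau]<\infty$, $m=\mu E[\tau]$ and $h\asymp1\asymp\ell$, which proves the lemma. Let $\mu=0$. If $m<\infty$, then $z/m\le U([0,z))\le u(1+z)$ for $z>0$, and integrating the second identity in \eqref{eq:Ladder} yields
\begin{equation} \label{eq:Dbound}
\frac{A(x)}{2m}\le E[D\wedge x]\le u\left(E[X^-]+A(x)\right).
\end{equation}
Hence $h\asymp\ell$ by \eqref{eq:Erickson}.

It remains to see that $\int\kappa\ell<\infty$ implies $m<\infty$. This is a consequence of Chow's criterion \cite{Chow}, and we include a short argument. Double each positive step, independently, with probability $\delta$, and mark the quantities of the new walk by $\delta$. Its mean is positive, so $m_\delta<\infty$. Its negative steps are unchanged and the lower bound in \eqref{eq:Dbound} still applies, so $h_\delta(x)\le4m_\delta\ell(x)$ for $x\ge1$. Also $D_\delta\ge X_1^-$. By \eqref{eq:Ladder} and \eqref{eq:Erickson}, for $L\geq 1$,
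$$m_\delta\le\frac{4L\,E[X^+]}{E[X^-\wedge L]}+4m_\delta\int_L^\infty\ell(x)P(2X>x)\,dx.$$
The last integral is below $1/8$ for large $L$. Thus $m_\delta$ is bounded in $\delta$, and Fatou's lemma as $\delta\to0$ gives $m<\infty$.
\end{proof}

Let $G_0g(x)=E[\sum_{0\le n<\tau_x}g(x-S_n)]$ for $x\ge0$. Since $\zeta_x\le\tau_x$, we have $Gg\le G_0g$.

\begin{lemma} \label{L.Green}
There is a constant $c$ such that for all $x\ge0$, $L\ge1$ and $g\ge0$ with $e^{-y}g(y)$ nonincreasing,
$$G_01_{[0,L)}(x)\le h(L)\,U((x-L,x]),\qquad G_0(g1_{[L,\infty)})(x)\le c\int_{L-1}^\infty gh.$$
In particular, $G_0g$ is bounded if $\int gh<\infty$.
\end{lemma}

\begin{proof}
Splitting the path at its ascending ladder epochs gives
$$G_0g(x)=\int_{[0,x]}U(dz)\int g(x-z+w)\,V(dw).$$
The first bound follows. Integrating first in $z$, we also get $G_01_{[y,y+1)}(x)\le u\,h(y+1)$. For $y\geq 1$ and $s\in[y-1,y]$ we have $\sup_{[y,y+1)}g\le e^2g(s)$ and $h(y+1)\le(1+h(2))h(s)$. Integrate over $s$ and sum over $y=L,L+1,\dots$.
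\end{proof}

The next lemma is an implicit renewal theorem that needs control of only one side of the error term.

\begin{lemma} \label{L.Renewal}
Let $\tau<\infty$ a.s.\ and $m<\infty$. Let $\psi$ (on $\mathbb{R}$) and $a,b$ (on $[0,\infty)$) be bounded nonnegative measurable functions with
$$\psi(x)=E[\psi(x-X)]+a(x)-b(x),\qquad x\ge0.$$
Then $\int ah<\infty$ if and only if $\int bh<\infty$. If these integrals are finite, the weights are nonarithmetic, and either $e^{-x}\psi(x)$ is nonincreasing or $e^x\psi(x)$ is nondecreasing, then $\psi(x)$ converges as $x\to\infty$.
\end{lemma}

\begin{proof}
Iterate the equation up to time $\tau\wedge n$ and let $n\to\infty$. Bounded and monotone convergence give, in $[0,\infty]$,
$$\psi(x)+\int b(x+y)V(dy)=E[\psi(x-S_\tau)]+\int a(x+y)V(dy),\qquad x\ge0.$$
Let $J(z)=E[\int_{z-S_\tau}^z\psi]=\int\psi(z-y)P(S_\tau>y)\,dy$, which is bounded by $m\sup\psi$. Integration over $0\le x\le z$ gives
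$$J(z)+\int_0^z\!\!\int b(x+y)V(dy)\,dx=J(0)+\int_0^z\!\!\int a(x+y)V(dy)\,dx.$$
The double integrals increase to $\int bh$ and $\int ah$. So these are finite together, and when they are, $J(z)$ has a limit $J(\infty)$.

Wiener's Tauberian theorem \cite[Theorem 9.7]{Rudin} states that if $\psi$ is bounded and $g*\psi(z)\to\lambda\int_{\mathbb{R}} g$ for one integrable $g$ whose Fourier transform has no zeros, then the same is true for all integrable $g$. If $X$ is nonarithmetic, then so is $S_\tau$, by the Wiener--Hopf factorization. We may therefore take $g(y)=P(S_\tau>y)1(y>0)$, whose transform is $m$ at zero and $(E[e^{i\theta S_\tau}]-1)/(i\theta)$ elsewhere. It follows that $\delta^{-1}\int_z^{z+\delta}\psi\to J(\infty)/m$ for each $\delta>0$. By the monotonicity assumption, $\psi(z)$ lies between its averages over $[z-\delta,z]$ and $[z,z+\delta]$, up to factors $e^{\pm\delta}$. Let $\delta\to0$.
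\end{proof}

We now show that when (W) fails, the sequence $S_{n-1}+Y_n$ is unlikely to come close to a high level $x$ up to time $\zeta_x$. Define
$$\varepsilon(x)=E\left[e^{-|x-Y|}\right].$$

\begin{lemma} \label{L.Far}
Suppose that the weights are nonarithmetic and {\rm (W)} fails. Then $G\varepsilon$ and $G1_{[0,L)}$, for each $L\geq 1$, are bounded on $[0,\infty)$ and tend to zero at infinity.
\end{lemma}

\begin{proof}
If $P(\tau=\infty)>0$, then $S_n\to-\infty$ a.s., and by transience $\sum_nP(S_n\in[z,z+1])\le cP(\sup_nS_n\ge z)$. Thus $\chi(z)=\sum_nE[e^{-|z-S_n|}]$ is bounded and tends to zero as $z\to\infty$. The claim follows from $G1_{[0,L)}\le e^L\chi$ and $G\varepsilon(x)\le E[\chi(x-Y)]$.

From now on let $\tau<\infty$ a.s., so that $\int\kappa h=\infty$ by Lemma \ref{L.Ladder}. Write $F_x(w)=G1_{[0,w)}(x)$, which is zero for $w\le0$. By Lemma \ref{L.Green} it is bounded in $x$ for each $w$.

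\emph{Step 1: $F_x(L)\to0$ as $x\to\infty$.} If $m=\infty$, this follows from Lemma \ref{L.Green} and Blackwell's theorem. If $m<\infty$, let $a(x)=e^{-x}$, and let $\psi=Ga$ on $[0,\infty)$ and $\psi=0$ elsewhere. Then $\psi$ is bounded, and $e^x\psi(x)$ is nondecreasing because $\zeta_x$ is. Since $\psi=a+K\psi$ on $[0,\infty)$, Lemma \ref{L.Renewal} applies with $b(x)=E[\psi(x-X)1(Y>x)]$. Hence $\psi$ has a limit and $\int bh<\infty$. If the limit were positive, then $\lambda=\inf_{x\ge0}\psi(x)$ would be positive, as $\psi\ge a$, and
$$b(x)\ge\lambda P(X\le x<Y)=\lambda\left(\kappa(x)-P(X>x)\right).$$
By \eqref{eq:Ladder} this gives $\int\kappa h\le m+\lambda^{-1}\int bh<\infty$, a contradiction. So $F_x(L)\le e^L\psi(x)\to0$.

\emph{Step 2: for each $0<\delta<1$ there is an $L$ such that}
\begin{equation} \label{eq:Flat}
F_x(w+1)\le(1+\delta)F_x(w),\qquad w\ge L,\ x\ge0.
\end{equation}
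Let $u_l=\sum_{n<l}P(|S_n|\le1)$ and $v_l=\sum_{n<l}P(S_n>1)$. We claim that $v_l/u_l\to\infty$. Since $\limsup S_n=\infty$, we have $v_l\to\infty$, so we may assume that $u_l\to\infty$. The walk is then recurrent and, being nonarithmetic, enters each interval $(3j,3j+1)$, $j\ge1$, at a finite time $T_j$. Its expected number of visits to $(3j-1,3j+2)$ before time $l$ is at least $E[(u_l-T_j)^+]=(1-o(1))u_l$. These intervals are disjoint subsets of $(1,\infty)$, which proves the claim.

Fix $l$ with $u_l\le\delta v_l/2$. Since $\zeta_L\to\infty$ a.s.\ as $L\to\infty$, we can then fix $L\geq 1$ with $\sum_{n<l}P(S_n>1,\,\zeta_L>n)\ge v_l/2$. Given $w\ge L$, let $\sigma_1$ be the first visit of $x-S_n$ to $[w,w+1)$, and let $\sigma_{j+1}$ be the first visit at or after time $\sigma_j+l$. Put $\nu=\sum_jP(\sigma_j<\zeta_x)$. The time blocks $[\sigma_j,\sigma_j+l)$ are disjoint and contain all visits to $[w,w+1)$. The strong Markov property gives $F_x(w+1)-F_x(w)\le\nu u_l$ and $F_x(w)\ge\nu v_l/2$, and \eqref{eq:Flat} follows.

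\emph{Step 3.} By \eqref{eq:Flat}, $F_x(L+j)\le2^{1+|L+j-w|}F_x(w\vee L)$ for all real $w$ and integers $j\ge0$. Since $2<e$, there is an absolute constant $c_0$ such that
$$\int e^{-|y-w|}\,dF_x(y)\le F_x(L)+\sum_{j\ge0}e^{1-|L+j-w|}\,\delta F_x(L+j)\le F_x(L)+c_0\delta F_x(w\vee L).$$
Integrate in $w$ with respect to the law of $Y$. As $E[F_x(Y)]=G\kappa(x)\le1$, we obtain
$$G\varepsilon(x)\le(1+c_0)F_x(L)+c_0\delta.$$
Now use Step 1 and let $\delta\to0$.
\end{proof}

We return to the tree. Replacing $(Q,C_i)$ by $((Q^+)^\alpha,C_i^\alpha)$ and $\alpha$ by $1$ changes neither $f$, $q$, $W$, $(X,Y)$ nor the validity of (Q). \emph{In the remaining proofs of this section we therefore take $\alpha=1$ and $Q\ge0$.}

For given $x$, let $p_i=e^{-x}C_if(x-\log C_i)$, with $p_i=0$ if $C_i=0$. This is the conditional probability of $C_iR_i>e^x$ given the root vector. With $\Lambda=\sum_ip_i$ and $\Theta=\prod_i(1-p_i)$, equation \eqref{eq:Max} becomes
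\begin{equation} \label{eq:Basic}
f(x)=q(x)+e^xE\left[(1-\Theta)1(Q\le e^x)\right]=e^xE[1-\Theta]+e^xE\left[\Theta1(Q>e^x)\right].
\end{equation}
We will repeatedly use that $1-\Lambda\le\Theta\le e^{-\Lambda}$, and that $\Lambda\le MWe^{-x}$ if $f\le M$.

\begin{lemma} \label{L.Linearize}
Let $\rho=1$. Then $f\le Gq+G\varepsilon$ on $[0,\infty)$. If $f\le M$, then also
$$(1-\delta)Gq\le f+M^2(1+1/\delta)\,G\varepsilon\quad\text{on }[0,\infty),\qquad 0<\delta<1.$$
\end{lemma}

\begin{proof}
Define $f_n$ like $f$, using only the generations $0,\dots,n$, and let $f_{-1}=0$. Then $f_n\uparrow f$. The union bound on the event $\{W\le e^x\}$ gives
$$f_n(x)\le q(x)+e^xP(W>e^x)+Kf_{n-1}(x).$$
Since $e^xP(W>e^x)=E[e^{x-Y}1(Y>x)]\le\varepsilon(x)$, iteration proves the first claim.

If $f\le M$, then \eqref{eq:Basic} and $1-\Theta\ge(\Lambda-\Lambda^2)1(W\le e^x)$ give
$$f(x)\ge q(x)+Kf(x)-M^2e^{-x}E\left[W^21(W\le e^x)\right]-E\left[MW1(W\le e^x<Q)\right].$$
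Here $e^{-x}E[W^21(W\le e^x)]=E[e^{Y-x}1(Y\le x)]\le\varepsilon(x)$ and $MW\le\delta e^x+\delta^{-1}M^2W^2e^{-x}$. Therefore $(1-\delta)q\le f-Kf+M^2(1+1/\delta)\varepsilon$. Apply $K^j$, sum over $j<n$, and let $n\to\infty$.
\end{proof}

These lemmas lead to the following characterization.

\begin{theo} \label{T.Main}
Let $(Q,N,C_1,C_2,\dots)$ have nonnegative weights and $P(Q>0)>0$, and let $\alpha>0$. If $\rho=1$, suppose that the weights are nonarithmetic. Then
$$P(R>t)\sim Ht^{-\alpha},\qquad t\to\infty,$$
for some $0<H<\infty$ if and only if one of the following holds:
\begin{enumerate}
\item[\rm (i)] conditions {\rm (W)} and {\rm (Q)} are satisfied;
\item[\rm (ii)] $\rho=1$, {\rm (W)} fails, and $Gq(x)$ has a limit in $(0,\infty)$ as $x\to\infty$, which then equals $H$;
\item[\rm (iii)] $\rho<1$, and $t^\alpha P(Q>t)$ has a limit in $(0,\infty)$ as $t\to\infty$, which then equals $(1-\rho)H$.
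\end{enumerate}
Moreover, $t^\alpha P(R>t)\to\infty$ if {\rm (W)} holds and {\rm (Q)} fails, while $t^\alpha P(R>t)\to0$ if $\rho\le1$, {\rm (W)} fails and $E[(Q^+)^\alpha\log^+Q]<\infty$.
\end{theo}

\begin{remarks} \label{R.Main}
(a) The moment conditions in (i) take the form
$$E\left[W(\log^+W)^\gamma\right]<\infty,\qquad E\left[(Q^+)^\alpha(1+\log^+Q)^{\gamma-1}\right]<\infty$$
in three standard cases: with $\gamma=1$ if $\mu>0$; with $\gamma=2$ if $\mu=0$ and $E[(X^-)^2]<\infty$; and with $1<\gamma<2$ if $\mu=0$ and $P(X<-x)\asymp x^{-\gamma}$ for large $x$.

(b) The hypotheses of \cite[Theorem 3.4]{JO_15} imply (i). Indeed, applying $\log y\le\frac{r}{r-1}y^{1-1/r}$ to $y=W/C_i^\alpha$, and using $W\le(\sum_iC_i^{\alpha/r})^r$, we get
$$W\log^+W\le\sum_iC_i^\alpha\log^+C_i^\alpha+\frac{r}{r-1}\Big(\sum_iC_i^{\alpha/r}\Big)^r.$$
The converse is false. If $C_1,\dots,C_N$ lie between two positive constants and $\mu>0$, then \eqref{eq:Old} requires $E[N^r]<\infty$, whereas the test in {\rm (W)} is $E[N\log^+N]<\infty$.

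(c) Case (ii) does occur. Suppose that $\rho=1$, $\limsup S_n=\infty$ and {\rm (W)} fails. Then $\kappa>0$ and $G\kappa=1$, so $Gq(x)$ is a weighted average of $q/\kappa$. By Lemma \ref{L.Far}, the weight of each bounded set tends to zero. Hence
$$P(Q>t)\sim Ht^{-\alpha}E[W1(W>t^\alpha)]\qquad\text{implies}\qquad P(R>t)\sim Ht^{-\alpha}.$$

(d) Case (iii) is the analogue of the classical regime in which $Q$ determines the tail \cite{Grey}. It is elementary and is included to complete the list.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{T.Main}]
In Steps 1 and 2 we assume (W). Let
$$k(x)=E\left[1\wedge e^{Y-x}\right]=E\left[W(1\wedge We^{-x})\right]=\int e^{-s}\kappa(x-s)\,ds.$$
This function is nonincreasing and dominates $\varepsilon$. By subadditivity, $\int\kappa(x-s)h(x)dx\le sh(s)+(1+h(s))\int\kappa h$ for $s\geq 0$, so Lemma \ref{L.Ladder} gives
\begin{equation} \label{eq:kh}
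\int kh<\infty.
\end{equation}
Also, $\int q\ell=E[\int_0^{\log^+Q}e^x\ell(x)dx]$ and $\int_0^ye^x\ell(x)dx\asymp e^y\ell(y)$ for $y\ge2$. As $h\asymp\ell$, condition (Q) is equivalent to $\int qh<\infty$.

\emph{Step 1: $\liminf_{x\to\infty} f(x)>0$, and $f(x)\to\infty$ if $f$ is unbounded.} For $z\geq 0$,
$$P(S_{\tau_z}>z+B)\le u\sum_{j\ge0}P(S_\tau>B+j).$$
Since $m<\infty$, we can fix $B$ so that this is at most $1/2$. Let $M\ge1$ and $g=f\wedge M$. Define $\Lambda'$ like $\Lambda$, with $g$ in place of $f$. Then $1-\Theta\ge1-e^{-\Lambda'}\ge\Lambda'(1-MWe^{-x})^+$, so by \eqref{eq:Basic},
$$f(x)\ge E\left[g(x-X)\left(1-Me^{Y-x}\right)^+\right].$$
The right side is at most $M$, so it is also a lower bound for $g(x)$. Thus, with $\theta_j=(1-Me^{Y_j+S_{j-1}-x})^+$, the sequence $g(x-S_n)\prod_{j=1}^n\theta_j$ is a bounded supermartingale.

Let $x\ge L\geq 1$ and stop at $\sigma=\tau_{x-L}$. With probability at least $1/2$ we have $x-S_\sigma\in[L-B,L]$, and on this interval $g\ge e^{-B}g(L)$. Using $\prod_j\theta_j\ge1-\sum_j(1-\theta_j)$, we obtain
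$$g(x)\ge e^{-B}g(L)\left(\frac12-E\left[\sum_{j=1}^\sigma(1-\theta_j)\right]\right)\ge e^{-B}g(L)\left(\frac12-M\,G_0(k1_{[L,\infty)})(x)\right).$$
By Lemma \ref{L.Green} and \eqref{eq:kh}, there is an $L_M$ such that
\begin{equation} \label{eq:Harnack}
\inf_{x\ge L}f(x)\ge\tfrac14e^{-B}\,(f(L)\wedge M),\qquad L\ge L_M.
\end{equation}
Now $f(L)>0$ for every $L$. Indeed, $P(X>0)>0$, so the products $\Pi_{\bf i}$ exceed any level with positive probability, and $Q_{\bf i}$ is independent of $\Pi_{\bf i}$. Since $B$ does not depend on $M$, \eqref{eq:Harnack} proves both claims. This step does not require the weights to be nonarithmetic.

\emph{Step 2: $f$ is bounded if and only if {\rm (Q)} holds, and then $f$ converges.} If $\int qh<\infty$, then $f\le G_0(q+k)$ on $[0,\infty)$ by Lemma \ref{L.Linearize}, so $f$ is bounded by Lemma \ref{L.Green}. Conversely, let $f\le M$ with $M\ge1$. By \eqref{eq:Basic},
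\begin{equation} \label{eq:Poisson}
f(x)=E[f(x-X)]+a(x)-b(x),\qquad x\in\mathbb{R},
\end{equation}
where $a(x)=e^xE[\Theta1(Q>e^x)]$ and $b(x)=e^xE[\Lambda-1+\Theta]$ take values in $[0,M]$. As $\Lambda-1+\Theta\le\Lambda\wedge\Lambda^2$, we have $b\le M^2k$. By \eqref{eq:kh} and Lemma \ref{L.Renewal}, $f$ converges and $\int ah<\infty$. On the event $\{2MW\le e^x\}$ we have $\Theta\ge1/2$, so
$$q(x)\le2a(x)+e^xP(2MW>e^x)\le2a(x)+4M^2k(x).$$
Hence $\int qh<\infty$. Steps 1 and 2 prove everything that is claimed under (W).

\emph{Step 3: $\rho=1$ and {\rm (W)} fails.} By Lemmas \ref{L.Far} and \ref{L.Linearize}, $f$ is bounded if $\limsup Gq<\infty$. If $f$ is bounded, the same lemmas show that $Gq$ is bounded and that
$$\limsup_{x\to\infty}|f(x)-Gq(x)|\le\delta\sup Gq\qquad\text{for every }0<\delta<1.$$
So for $0\le H<\infty$ we have $f\to H$ if and only if $Gq\to H$. Furthermore, $Gq\le e^LG1_{[0,L)}+c\int_{L-1}^\infty qh$ by Lemma \ref{L.Green}, and therefore
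\begin{equation} \label{eq:Zero}
\int qh<\infty\qquad\text{implies}\qquad f(x)\to0.
\end{equation}
Since $h$ grows at most linearly, this applies when $E[Q\log^+Q]<\infty$.

\emph{Step 4: $\rho\ne1$.} Suppose that $f$ is bounded, with lower and upper limits $\underline f$ and $\overline f$ at infinity. Keeping finitely many factors of $\Theta$ in \eqref{eq:Basic} and using Fatou's lemma, we get $\liminf(f-q)\ge\rho\underline f$. Thus \eqref{eq:Power} is impossible for $1<\rho\le\infty$.

Let $\rho<1$. The union bound $f_n(x)\le q(x)+E[\sum_iC_if_{n-1}(x-\log C_i)]$ shows that $q\le f\le\sup q/(1-\rho)$, so $f$ and $q$ are bounded together. If they are bounded, the same inequality for $f$ gives $\limsup(f-q)\le\rho\overline f$. These two bounds on $f-q$ show that, for $0\le H<\infty$, we have $f\to H$ if and only if $q\to(1-\rho)H$.
\end{proof}

For the branching random walk itself, no standing hypothesis remains.

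\begin{cor} \label{C.BRW}
For arbitrary nonnegative weights and $\alpha>0$, the all-time maximum satisfies
$$P\Big(\sup_{{\bf i}\in\mathcal{T}}\log\Pi_{\bf i}>y\Big)\sim He^{-\alpha y},\qquad y\to\infty,$$
for some $0<H<\infty$ if and only if {\rm (W)} holds and the weights are nonarithmetic.
\end{cor}

\begin{proof}
Take $Q\equiv1$. If $\rho=1$ and $X\in d\mathbb{Z}$ a.s., then $f(nd+d/2)=e^{d/2}f(nd)$ for all integers $n$, so $f$ has no limit in $(0,\infty)$. In all other cases Theorem \ref{T.Main} applies, and its last assertion rules out (ii) and (iii).
\end{proof}

In the range $0<\mu<\infty$ of \cite{JO_15}, the random walk can be eliminated from case (ii). The formula for $H$ given in that paper also remains valid without \eqref{eq:Old}.

\begin{theo} \label{T.Drift}
Let $P(Q>0)>0$, $\rho=1$ and $0<\mu<\infty$, and let the weights be nonarithmetic.
\begin{enumerate}
\item[\rm (a)] If $E[(Q^+)^\alpha]<\infty$, then
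$$\lim_{t\to\infty}t^\alpha P(R>t)=\frac1\mu\,E\left[(Q^+)^\alpha\vee\bigvee_{i=1}^N(C_iR_i^+)^\alpha-\sum_{i=1}^N(C_iR_i^+)^\alpha\right],$$
where the expectation converges absolutely. The limit is positive if and only if $E[W\log^+W]<\infty$.
\item[\rm (b)] For general $Q$, \eqref{eq:Power} holds if and only if, for some $0<\lambda<\infty$,
\begin{equation} \label{eq:Balance}
\lim_{x\to\infty}\ \sup_{y>x}\ \frac{\left|\int_x^y(q-\lambda\kappa)\right|}{1+\int_x^y\kappa}=0.
\end{equation}
If this is the case and $E[W\log^+W]=\infty$, then $H=\lambda$.
\end{enumerate}
\end{theo}

\begin{proof}
Here $m<\infty$, $h\asymp\ell\asymp1$, and (W) says that $\int\kappa=E[W\log^+W]$ is finite.

(a) By Theorem \ref{T.Main} and \eqref{eq:Zero}, $f$ has a finite limit $H$, which is positive exactly when (W) holds. Identity \eqref{eq:Poisson} needs only that $f$ is bounded. Since $a\le q$, the function $a$ is integrable on $\mathbb{R}$, and Lemma \ref{L.Renewal} gives $\int b<\infty$. Also $\int_{-\infty}^0b\le E[\int_{-\infty}^{-X}f]\le1+E[X^-]\sup f$. Integrating \eqref{eq:Poisson},
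$$\int_{\mathbb{R}}(a-b)=\lim_{x\to\infty}E\left[\int_{x-X}^xf\right]=\mu H.$$
By Tonelli's theorem, $\int_{\mathbb{R}}a=E[(Q-\bigvee_iC_iR_i)^+]$ and $\int_{\mathbb{R}}b=E[\sum_iC_iR_i-\bigvee_iC_iR_i]$. This is the stated formula.

(b) If $\int\kappa<\infty$, then \eqref{eq:Balance} is the Cauchy criterion for $\int q<\infty$, and Theorem \ref{T.Main} applies. Let $\int\kappa=\infty$.

Suppose first that $f\to\lambda$. By Step 3 above, $\Delta=Gq-\lambda$ is bounded and tends to zero. Set $\Delta=0$ on $(-\infty,0)$. The identity $Gq=q+KGq$ can be written as
$$q(z)-\lambda\kappa(z)=\big(\Delta(z)-E[\Delta(z-X)]\big)+E[\Delta(z-X)1(Y>z)],\qquad z\geq 0.$$
The integral of the first term over $[x,y]$ is $E[\int_{y-X}^y\Delta]-E[\int_{x-X}^x\Delta]$, which tends to zero uniformly in $y>x$. If $|\Delta|\le\delta$ on $[L,\infty)$, the second term is at most $\delta\kappa(z)+P(X>z-L)\sup|\Delta|$ in absolute value. As $E[X^+]<\infty$, \eqref{eq:Balance} follows.

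Conversely, assume \eqref{eq:Balance}. We must show that $Gq\to\lambda$. Taking $y=x+1$ and using the monotonicity of $e^{-x}q(x)$, we see that $q\to0$. Fix a small $\eta>0$ and choose $B$ with $P(\inf_nS_n<-B)\le\eta$. For large $x$, define $x'<x$ by $\int_{x'}^x\kappa=\eta$, and let $I=[x',x+B]$. Then $x'\to\infty$ and $\int_{x'}^xq\to\lambda\eta$ as $x\to\infty$. For $g\in\{q,\kappa\}$ put $\Phi_g(z)=\sum_{n\ge0}E[(g1_I)(z-S_n)]$. We claim that
\begin{equation} \label{eq:Blackwell}
\sup_{z\in\mathbb{R}}\left|\Phi_g(z)-\frac1\mu\int_{-\infty}^zg1_I\right|\to0,\qquad x\to\infty.
\end{equation}
To see this, cut the line into intervals of length $\delta$. By Blackwell's theorem on the line \cite[Section XI.9]{Feller}, the mass that $\sum_nP(z-S_n\in\cdot)$ gives to such an interval is bounded, tends to $\delta/\mu$ as the interval moves away to the left of $z$, and tends to zero as it moves away to the right. Any bounded number of intervals contribute $o(1)$, because $\sup_Ig\to0$. On each interval, $g$ is at most $e^{2\delta}$ times its average over the previous interval and at least $e^{-2\delta}$ times its average over the next. Since $\int_Ig$ stays bounded, letting $x\to\infty$ and then $\delta\to0$ proves \eqref{eq:Blackwell}.

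Let $\sigma$ be the first time at which $x-S_n\notin I$, and set
$$r_g(x)=E\left[\sum_{0\le n<\sigma\wedge\zeta_x}g(x-S_n)\right]=\Phi_g(x)-E\left[\Phi_g(x-S_{\sigma\wedge\zeta_x})\right].$$
We have $P(\zeta_x\le\sigma)=r_\kappa(x)\le\Phi_\kappa(x)=\eta/\mu+o(1)$. Hence $x-S_{\sigma\wedge\zeta_x}<x'$ outside an event of probability at most $\eta+\eta/\mu+o(1)$. By \eqref{eq:Blackwell},
$$r_\kappa(x)=\eta/\mu+O(\eta^2)+o(1),\qquad r_q(x)=\lambda\eta/\mu+O(\eta^2)+o(1),$$
with implied constants depending only on $\lambda$ and $\mu$. So there is a constant $c_1$ such that, for each small $\eta$, we have $|r_q-\lambda r_\kappa|\le c_1\eta\,r_\kappa$ on some half-line $[L,\infty)$.

Now cut the killed path into consecutive stages. A stage that starts in $[L,\infty)$ lasts until the time $\sigma\wedge\zeta$ belonging to its starting point, and a stage that starts in $[0,L)$ lasts one step. Summing over the stages with the strong Markov property gives
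$$(\lambda-c_1\eta)\left(G\kappa-G1_{[0,L)}\right)\le Gq\le(\lambda+c_1\eta)\,G\kappa+e^LG1_{[0,L)}.$$
Here $G\kappa=1$ by \eqref{eq:G}, and $G1_{[0,L)}\to0$ by Lemma \ref{L.Far}. As $\eta$ is arbitrary, $Gq\to\lambda$.
\end{proof}

\section{The linear recursion} \label{S.Linear}

For nonnegative data, the Laplace transform of a solution of \eqref{eq:Linear} and the distribution function of a solution of \eqref{eq:Max} satisfy functional equations of the same type; compare \cite{DL} and \cite{Biggins_98}. This familiar fact transfers Theorem \ref{T.Main} to sums.

\begin{cor} \label{C.Sum}
Let $0<\alpha<1$ and $Q\ge0$, with the other assumptions as in Theorem \ref{T.Main}. Let $R_L=\sum_{{\bf i}\in\mathcal{T}}\Pi_{\bf i}Q_{\bf i}$, and let $\xi$ be an independent standard exponential variable. Then $P(R_L>t)\sim H_Lt^{-\alpha}$ for some $0<H_L<\infty$ if and only if $(Q/\xi,N,C_1,C_2,\dots)$ satisfies one of {\rm (i)--(iii)}.

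In particular, under {\rm (W)} this happens if and only if {\rm (Q)} holds, and under $E[Q^\alpha\log^+Q]<\infty$ it happens if and only if {\rm (W)} holds.
\end{cor}

\begin{proof}
Let $\hat R=\bigvee_{\bf i}\Pi_{\bf i}Q_{\bf i}/\xi_{\bf i}$, with independent copies $\xi_{\bf i}$ of $\xi$. Conditioning on the weighted tree gives $P(\hat R>t)=1-E[e^{-R_L/t}]$. By Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}, this is asymptotic to $\Gamma(1-\alpha)H_Lt^{-\alpha}$ if and only if $P(R_L>t)\sim H_Lt^{-\alpha}$. Apply Theorem \ref{T.Main} to $\hat R$. Since $\ell$ is subadditive and $E[\xi^{-\alpha}(1+|\log\xi|)]<\infty$, each of the two moment conditions holds for $Q/\xi$ exactly when it holds for $Q$.
\end{proof}

Now let $Q$ and the weights be real, and let $\alpha>0$ be arbitrary. A solution of \eqref{eq:Linear} is understood to make the series converge a.s. The following first-passage inequality is modelled on the inequality of Grincevi\v{c}ius that is used for $N\equiv1$ in \cite{Goldie_91}. Unlike Proposition 4.1 of \cite{JO_15}, it needs no symmetry.

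\begin{prop} \label{P.Lower}
If $R_L$ is a solution of \eqref{eq:Linear} that is not a.s.\ constant, then for some $\delta>0$,
$$P(|R_L|>\delta t)\ge\delta\,P\Big(\sup_{{\bf i}\in\mathcal{T}}|\Pi_{\bf i}|>t\Big),\qquad t>0.$$
\end{prop}

\begin{proof}
The support of $R_L$ contains two points, so there is a $\delta>0$ with $P(|R_L-z|>\delta)\ge\delta$ for all real $z$. Fix $n$. Attach independent copies $Z_{\bf i}$ of $R_L$ to the sequences of length $n$, and for shorter sequences define recursively $Z_{\bf i}=Q_{\bf i}+\sum_jC_{({\bf i},j)}Z_{({\bf i},j)}$. Every $Z_{\bf i}$ has the law of $R_L$. Moreover, $Z_\emptyset=\Pi_{\bf i}Z_{\bf i}+Z_{\bf i}'$, where $Z_{\bf i}'$ involves no variable attached to ${\bf i}$ or to its descendants.

Order the sequences first by length and then lexicographically. This is a well-ordering. Let $B_{\bf i}$ be the event that ${\bf i}$ is the first sequence with $|\Pi_{\bf i}|>t$. It depends only on vectors attached to shorter sequences, so $Z_{\bf i}$ is independent of $(1(B_{\bf i}),\Pi_{\bf i},Z'_{\bf i})$. Therefore
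$$P(B_{\bf i},\,|Z_\emptyset|>\delta t)\ge P\left(B_{\bf i},\,|Z_{\bf i}+Z'_{\bf i}/\Pi_{\bf i}|>\delta\right)\ge\delta P(B_{\bf i}).$$
Sum over all ${\bf i}$ of length at most $n$, and let $n\to\infty$.
\end{proof}

\begin{cor} \label{C.Positive}
If the weights $|C_i|$ satisfy {\rm (W)}, then every nonconstant solution of \eqref{eq:Linear} satisfies
$$\liminf_{t\to\infty}t^\alpha P(|R_L|>t)>0.$$
In particular, under the assumptions of \cite[Theorem 4.6]{JO_12}, the limit of $t^\alpha P(|R_L|>t)$ obtained there is positive if and only if $R_L$ is not a.s.\ constant.
\end{cor}

\begin{proof}
Combine Proposition \ref{P.Lower} with Step 1 of the proof of Theorem \ref{T.Main}, applied to $(1,N,|C_1|,|C_2|,\dots)$. The assumptions of \cite[Theorem 4.6]{JO_12} include $\rho=1$, $0<\mu<\infty$ and \eqref{eq:Old} for the weights $|C_i|$, and these imply (W) by Remarks \ref{R.Main}(b).
\end{proof}

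\end{document}
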